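\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\var}{Var}
\DeclareMathOperator{\sign}{sign}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathsf{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\N}{\mathbf{N}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\TT}{\mathbf{T}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Th}{\mathbf{\Theta}}
\newcommand{\g}{\mathbf{g}}
\newcommand{\s}{\mathbf{s}}
\newcommand{\uu}{\mathbf{u}}
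\newcommand{\vv}{\mathbf{v}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\allowdisplaybreaks

\title{A Short Proof of the Central Limit Theorem for Linear Spectral Statistics of Large Dimensional Kendall's Rank Correlation Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Li, Wang and Li proved that linear spectral statistics of Kendall's rank correlation matrix are asymptotically Gaussian when the components of the population are independent and continuous and the dimension is proportional to the sample size. We give a short, self-contained proof of their theorem, including its mean and covariance formulas, for every limiting ratio. Invariance under relabelling of the observations reduces the nonlinear dependence in the model to one inequality for linear forms. A single equation for the characteristic function then yields normality, the mean, the covariance and the absence of outlying eigenvalues. No limit theorem from random matrix theory is assumed.

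\medskip\noindent
\emph{MSC subject classifications:} Primary 62H10; secondary 60B20, 62H15.

\noindent
\emph{Keywords:} Kendall's tau, linear spectral statistics, central limit theorem, permutation invariance, random matrix theory.
\end{abstract}

\section{Introduction}

Many procedures in multivariate analysis rest on a sum $\sum_i f(\lambda_i)$ over the eigenvalues of a sample covariance or correlation matrix. Such sums are known as \emph{linear spectral statistics (LSS)}. When the dimension $p$ is comparable to the sample size $n$, calibrating these procedures requires a \emph{central limit theorem (CLT)} from random matrix theory, with an explicit mean as well as an explicit variance.

For sample covariance matrices, the CLT was obtained by \citet{J82} for polynomials and by \citet{BS04} for analytic functions. \citet{LP09} and \citet{S11} reached less regular functions by working with characteristic functions, and \citet{GLPP13} treated a class of vectors with dependent coordinates. All these results need moment assumptions, which rank correlations avoid. For Spearman's matrix, see \citet{BLPZ15} for polynomials and \citet{CW24} for analytic functions. For Kendall's matrix $\K_n$, \citet{BLR17} found the limiting spectral distribution, \citet{B19} proved the Tracy--Widom law, and \citet{LWL21} established the CLT. Later work describes limiting spectra under dependence \citep{LWW23} and for other rank statistics \citep{DHY26}.

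This paper gives a new proof of the theorem of \citet{LWL21}. Their proof, the only one we know, follows the martingale scheme of \citet{BS04}. The matrix $\K_n$ is the Gram matrix of $p$ independent sign vectors of length $n(n-1)/2$, whose coordinates depend on each other nonlinearly. The scheme therefore calls for moment bounds on quadratic forms in such a vector and for a long exact formula for the covariance of two of these forms. The resulting terms are evaluated once for the variance and again for the mean. Large deviation and edge estimates of \citet{B19} are also used.

We need none of these ingredients. The main simplification is to estimate a quadratic form $\vv_1^\T\B_1\vv_1$ by freezing the vector and using the randomness of the matrix. By symmetry, the conditional mean does not depend on the frozen vector. The fluctuation is a sum over the other, independent, vectors, and involves only \emph{linear} forms in them. This argument also shows that the part of $\vv_1$ orthogonal to its Spearman projection contributes only $O(1/n)$ to the form. The only fourth moments left to compute are those of a random permutation.

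The remaining tools are borrowed. The Hoeffding decomposition was applied to $\K_n$ by \citet{BLR17} and \citet{B19}, and the latter observed, by a different argument, that its cross terms are small. That Spearman's coefficient is a projection of Kendall's is classical \citep{HS67}. The leave-one-out equation for the characteristic function follows \citet{S11}; we keep the deterministic centering in it, so that it also produces the mean. We pass from resolvents to test functions as in \citet{HS89}, and we exclude outliers by a cutoff argument in the manner of \citet{HT05}.

Matrices and vectors are set in bold type. We write $\|\cdot\|$ for the Euclidean or spectral norm, $\|\cdot\|_F$ for the Frobenius norm, and $\|Y\|_r=(\E|Y|^r)^{1/r}$. A prime denotes differentiation in $z$, and $d^2z$ is Lebesgue measure on $\mathbb{C}$.

Section~\ref{sec:clt} introduces the model and states the theorem. Section~\ref{sec:app} checks the constants on a test of independence. The theorem is proved in Section~\ref{sec:proof}, using elementary lemmas that are established in Section~\ref{sec:lemmas}.

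\section{CLT for LSS of Kendall's rank correlation matrices}\label{sec:clt}

Let $\x_i=(x_{1i},\dots,x_{pi})^\T$, $1\le i\le n$, be independent copies of a random vector with independent, continuously distributed components. Put $M=n(n-1)/2$ and
\[
\vv_k=M^{-1/2}\big(\sign(x_{ki}-x_{kj})\big)_{i<j}\in\mathbb{R}^M,\qquad
\Th=(\vv_1,\dots,\vv_p)^\T .
\]
Kendall's rank correlation matrix is $\K_n=\Th\Th^\T$. We denote its eigenvalues by $\lambda_1,\dots,\lambda_p$ and their empirical distribution by $F^{\K_n}$. Limits are taken as $n\to\infty$ with $c_n=p/n\to c\in(0,\infty)$. Only ranks matter, so we may assume that the $x_{ki}$ are i.i.d.\ and uniform on $[-1,1]$.

\subsection{Preliminaries on the limiting spectrum}

Let $F_c$ be the law of $\frac13+\frac23Y$, where $Y$ has the Marchenko--Pastur law with ratio $c$. Let $\II\subset[\frac13,\infty)$ be the smallest interval containing its support. For $z\notin\II$ put
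\[
y=z-\tfrac13,\qquad m(z)=\int\frac{dF_c(x)}{x-z},\qquad
h(z)=1+ym(z)=\int\frac{x-1/3}{x-z}\,dF_c(x).
\]
Note that $\Im h$ has the sign of $\Im z$. The Marchenko--Pastur equation $\frac23cym^2+(z-1+\frac23c)m+1=0$ can be written in the three forms
\begin{equation}\label{mp}
\frac1m=1-z-\frac23ch,\qquad m=\frac{3h}{2(1-ch)},\qquad \frac1h=1+c-ch-\frac32y .
\end{equation}
In particular $m$, $h$ and $1-ch$ do not vanish. Differentiating, and using $h'=m+ym'$, we get
\begin{equation}\label{mpd}
\frac{m'}{m^2}=1+\frac23ch',\qquad (1-ch^2)h'=\frac32h^2,\qquad \Big(1-\frac23cym^2\Big)h'=mh .
\end{equation}
When two points $z_1,z_2$ occur, we write $y_j,m_j,h_j$ for the values at $z_j$. By \eqref{mp},
\begin{equation}\label{zdiff}
z_1-z_2=\frac23\,\frac{(h_1-h_2)(1-ch_1h_2)}{h_1h_2}.
\end{equation}
Together with \eqref{mpd}, this shows that $1-ch_1h_2\ne0$ for all $z_1,z_2\notin\II$.

\subsection{Hoeffding decomposition and the Spearman projection}\label{sec:hoef}

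Define the $n\times M$ matrix $\TT$ by $(\TT^\T\x)_{(ij)}=x_i-x_j$. Since $\TT\TT^\T=n\I-\one\one^\T$, the matrix $\PP=n^{-1}\TT^\T\TT$ is an orthogonal projection. The decomposition of \citet{H48} reads
\begin{equation}\label{hoef}
\sign(x_{ki}-x_{kj})=x_{ki}-x_{kj}+\bar v_{k,(ij)} .
\end{equation}
Here $|\bar v_{k,(ij)}|\le1$, its variance is $1/3$, and its conditional mean given either $x_{ki}$ or $x_{kj}$ is zero. Hence
\begin{equation}\label{cov}
\E\,\vv_k\vv_k^\T=\frac{n\PP+\I}{3M}.
\end{equation}

The vector $\s_k=n^{-1/2}\TT\vv_k$ has entries $(2r_{ki}-n-1)/\sqrt{nM}$, where $r_{ki}$ is the rank of $x_{ki}$ among $x_{k1},\dots,x_{kn}$. It is thus a uniform random permutation of a fixed vector, with
\begin{equation}\label{sk}
\sum_i s_{ki}=0,\qquad |s_{ki}|\le\sqrt{2/n},\qquad \|\s_k\|^2=\|\PP\vv_k\|^2=a:=\frac{2(n+1)}{3n}.
\end{equation}
With $b=1-a=(n-2)/(3n)$, we obtain the exact decomposition
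\begin{equation}\label{dec}
\K_n=\Th\PP\Th^\T+b\I+\N,\qquad N_{kk}=0,\qquad N_{k\ell}=\vv_k^\T(\I-\PP)\vv_\ell\quad(k\ne\ell).
\end{equation}
The first term is $a$ times Spearman's matrix.

Relabelling the observations changes neither Kendall's nor Spearman's matrix, and so it does not change $\N$. Given $\vv_1$, relabel them so that their first components increase. This leaves the joint law of the other components unchanged. Therefore
\begin{equation}\label{sym}
(\K_n,\N)\ \text{ is independent of }\ \vv_1 .
\end{equation}

\subsection{The main theorem}

Let $F^{c_n}$ be $F_c$ with $c$ replaced by $c_n$, and let $G_n=p(F^{\K_n}-F^{c_n})$. Put $D=1+\frac23cm$ and $\Delta=9D^2-4cm^2$, and define
\begin{equation}\label{mu}
\mu(z)=\frac{36cm^3D}{\Delta^2}+\frac{2c^2m^3\big(D^2+6+\frac43cm\big)}{\Delta}-\frac{8cm^3}{D\Delta}.
\end{equation}

\begin{theorem}[\citealp{LWL21}]\label{thm}
Let $f_1,\dots,f_k$ be real functions on $\mathbb{R}$ that are analytic on an open interval containing the support of $F_c$. Then $(\int f_1\,dG_n,\dots,\int f_k\,dG_n)$ is tight and converges weakly to a Gaussian vector $(X_{f_1},\dots,X_{f_k})$ with
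\begin{align}
\E X_f&=-\frac1{2\pi i}\oint f(z)\mu(z)\,dz,\label{mean}\\
\cov(X_f,X_g)&=-\frac1{2\pi^2}\oint\!\!\oint f(z_1)g(z_2)
\left\{\frac{m_1'm_2'}{(m_1-m_2)^2}-\frac{4c\,m_1'm_2'}{9D_1^2D_2^2}\right\}dz_1\,dz_2 ,\label{var}
\end{align}
where $D_j=D(z_j)$. The contours are positively oriented, enclose $\II$ and lie in a complex neighborhood of $\II$ where the functions are analytic. The two contours in \eqref{var} are disjoint.
\end{theorem}

\begin{remark}\label{rem:sigma}
By \eqref{mp}, $D=1/(1-ch)$ and $\Delta=9D^2(1-ch^2)$, so $\mu$ is analytic off $\II$. The kernel
\begin{equation}\label{sigma}
\sigma(z_1,z_2)=2c\,h_1'h_2'\big\{(1-ch_1h_2)^{-2}-1\big\}
\end{equation}
is analytic off $\II$ in each variable. Since $g(z_2)(z_1-z_2)^{-2}f(z_1)$ integrates to zero over the inner contour, identity \eqref{id3} below shows that \eqref{var} equals $-(4\pi^2)^{-1}\oint\!\oint f(z_1)g(z_2)\sigma(z_1,z_2)\,dz_1dz_2$. We prove the theorem in this form.
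\end{remark}

\section{Application to testing independence}\label{sec:app}

One of the tests in \citet{LWL21} rejects independence when $\tr\K_n^2$ is large, and it provides a check on the constants. At infinity, the leading terms of $\mu$ and $\sigma$ are $-\frac19(14c^2-4c)z^{-3}$ and $\frac{64}{81}c^2z_1^{-3}z_2^{-3}$. Taking $f(x)=x^2$ in Theorem~\ref{thm} therefore recovers their null distribution
\[
\tr\K_n^2-p-\frac{4p^2}{9n}\ \xrightarrow{d}\ \mathcal N\Big(\frac{14c^2-4c}{9},\ \frac{64c^2}{81}\Big).
\]
The mean agrees with the exact value $\E\tr\K_n^2=p+p(p-1)(2n+5)/(9M)$ given by \eqref{cov}.

\section{Proof of Theorem \ref{thm}}\label{sec:proof}

For $z\notin\mathbb{R}$, let $\G=(\K_n-z\I)^{-1}$ and $M_n(z)=\int(x-z)^{-1}dG_n(x)$.

We use one notation for all error terms. For a random variable $Y$ that depends on one or two nonreal points $z_j$, we write $Y=\OO(\varepsilon_n)$ if there is an absolute constant $L$ such that, for every $r\ge1$,
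\[
\|Y\|_r\le C_r\,\varepsilon_n\Lambda^L,\qquad \Lambda=1+\sum_j\big(|z_j|+|\Im z_j|^{-1}\big).
\]
The constants are uniform in $n$, in the $z_j$, in all indices, and in the parameter $t$ below on bounded sets. These bounds can be added, multiplied and conditioned, by the inequalities of Minkowski, H\"older and Jensen. If $Y$ is analytic, the same bound holds for $Y'$, by Cauchy's formula on a circle of radius $|\Im z|/2$. It also holds for $\{Y(z_1)-Y(z_2)\}/(z_1-z_2)$: divide if $|z_1-z_2|\ge|\Im z_1|/2$, and integrate $Y'$ otherwise.

\subsection{Reduction to an equation for the characteristic function}

The theorem follows from the next lemma, in which $\mu_n,\sigma_n$ denote $\mu,\sigma$ with $c$ replaced by $c_n$.

\begin{lemma}\label{lem:main}
There is an absolute integer $L_0$ with the following property. Let $\omega$ be a continuous, compactly supported function on $\mathbb{C}$ with $\omega(\bar z)=\overline{\omega(z)}$ and $|\omega(z)|\le C|\Im z|^{L_0}$. Define the real random variable $X=\int\omega(z)M_n(z)\,d^2z$, and let $\varphi_n(t)=\E e^{itX}$. Then
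\begin{equation}\label{stein}
\E\big[e^{itX}M_n(z)\big]=\Big\{\mu_n(z)+it\int\omega(z_2)\sigma_n(z,z_2)\,d^2z_2\Big\}\varphi_n(t)+\OO(n^{-1/2}).
\end{equation}
\end{lemma}

Only finitely many exponents $L$ occur in the proof of the lemma, and none depends on $\omega$. We take $L_0$ larger than all of them, so that every error term can be integrated against $\omega$.

\begin{proof}[Proof of Theorem \ref{thm}]
By the Cram\'er--Wold device, it suffices to treat one function $f$. Choose a real $\phi\in C_c^\infty(\mathbb{R})$, supported in the interval where $f$ is analytic and equal to $1$ on an open interval $U\supset\II$. Put
\[
\tilde\phi(x+i\eta)=\chi(\eta)\sum_{j=0}^{L_0}\phi^{(j)}(x)\frac{(i\eta)^j}{j!},\qquad
\omega=\frac1\pi\,\bar\partial(f\tilde\phi)=\frac1\pi f\,\bar\partial\tilde\phi,\qquad
\bar\partial=\tfrac12(\partial_x+i\partial_\eta).
\]
Here $\chi$ is a real, even, smooth cutoff, equal to $1$ near $0$, with support so small that $f$ extends analytically to a neighborhood of the support of $\tilde\phi$. Then $\omega$ satisfies the hypotheses of Lemma~\ref{lem:main} and vanishes near $\II$. The Cauchy--Pompeiu formula $(\phi f)(x)=\int\omega(z)(x-z)^{-1}d^2z$ gives $X=\int\phi f\,dG_n$.

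Since $\varphi_n'(t)=i\int\omega(z)\E[e^{itX}M_n(z)]\,d^2z$, the lemma yields
\[
\varphi_n'(t)=(i\alpha_n-t\gamma_n)\varphi_n(t)+O(n^{-1/2}),\qquad
\alpha_n=\int\omega\mu_n,\qquad \gamma_n=\iint\omega(z_1)\omega(z_2)\sigma_n(z_1,z_2).
\]
On the support of $\omega$, we have $\mu_n\to\mu$ and $\sigma_n\to\sigma$ uniformly. By Stokes' theorem, $\int\omega H\,d^2z=-(2\pi i)^{-1}\oint fH\,dz$ for every $H$ analytic off $\II$. Thus $\alpha_n$ and $\gamma_n$ converge to the mean $\alpha$ and the variance $\gamma$ specified in \eqref{mean} and Remark~\ref{rem:sigma}. Solving the differential equation with $\varphi_n(0)=1$ gives $\varphi_n(t)\to\exp(i\alpha t-\gamma t^2/2)$. Hence $\int\phi f\,dG_n$ has the asserted limit.

It remains to remove $\phi$. Apply what we have just proved to $f=1$ and a cutoff $\psi\in C_c^\infty(U)$ with $0\le\psi\le1$ and $\psi=1$ near $\II$. The limiting mean and variance vanish, because $\mu(z)=O(|z|^{-3})$ and $\sigma(z_1,z_2)=O(|z_1|^{-2})$ at infinity. For large $n$, we have $\psi=1$ on the support of $F^{c_n}$, so
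\[
\sum_{i=1}^p\{1-\psi(\lambda_i)\}=-\int\psi\,dG_n\longrightarrow0\quad\text{in probability}.
\]
An eigenvalue outside $U$ makes this sum at least $1$. With probability tending to one there is no such eigenvalue, and then $\int f\,dG_n=\int\phi f\,dG_n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:main}}

In this subsection $c$ stands for $c_n$, and $m,h,\mu,\sigma$ are taken with this parameter. Thus $M_n=\tr\G-pm$. Put $q=\frac23ch$, so that $1/m=1-z-q$. By \eqref{mp}, each of $m,h,1/m,1/h$ is $\OO(1)$.

Let $\Th_k,\K_k,\N_k,\G_k$ be the matrices obtained when the vector $\vv_k$ is omitted, and let $\E_1$ denote expectation over $\vv_1$ alone. Define
\begin{gather*}
\B=\Th^\T\G\Th,\qquad \B_k=\Th_k^\T\G_k\Th_k,\qquad \beta_k=(\G)_{kk},\\
Q_k=\vv_k^\T\B_k\vv_k,\qquad R_k=\vv_k^\T\B_k(\I-\PP)\vv_k .
\end{gather*}
By the singular value decomposition, $\|\G\|$, $\|\G\Th\|$ and $\|\B\|$ are bounded by a constant times a fixed power of $\Lambda$, however many vectors are omitted. Block inversion gives
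\[
\beta_1=\frac1{1-z-Q_1},\qquad
\G=\begin{pmatrix}0&0\\0&\G_1\end{pmatrix}+\beta_1\g\g^\T,\qquad
\g=\begin{pmatrix}1\\-\G_1\Th_1\vv_1\end{pmatrix},
\]
and similarly for every $k$. Consequently,
\begin{align}
\tr\G-\tr\G_k&=\beta_k(1+Q_k'),\label{b1}\\
\B-\B_k&=\beta_k(\I-\B_k)\vv_k\vv_k^\T(\I-\B_k),\label{b2}\\
(\G\N)_{kk}&=-\beta_kR_k,\label{b3}\\
\tr\G\N-\tr\G_1\N_1&=\beta_1\big\{-2R_1+(\G_1\Th_1\vv_1)^\T\N_1\G_1\Th_1\vv_1\big\}.\label{b4}
\end{align}
We now estimate $Q_1$ and $R_1$ (Step 1), compute the conditional covariance of $Q_1$ (Step 2), and insert both into the characteristic function (Step 3).

\subsubsection{Step 1: Estimates for one omitted vector}

By \eqref{cov}, \eqref{dec} and $\G_1\K_1=\I+z\G_1$,
\begin{align}
\E_1R_1&=\frac1{3M}\big\{b\tr\G_1+\tr\G_1\N_1\big\},\label{ER}\\
\E_1Q_1&=\frac1{3M}\big\{(n+1)(p-1+y\tr\G_1)+\tr\G_1-n\tr\G_1\N_1\big\}.\label{EQ}
\end{align}
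Lemma~\ref{lem:lin} gives $N_{k\ell}=\OO(n^{-1})$. Hence $\|\N\|_F=\OO(1)$, $\tr\G_1\N_1=\OO(n^{1/2})$ and $\E R_1=\OO(n^{-1})$.

Both $Q_1$ and $R_1$ are functions of $(\K_n,\N)$, since $\Th_1\vv_1$ and $\Th_1(\I-\PP)\vv_1$ are the off-diagonal parts of the first columns of these matrices. By \eqref{sym}, $\E(Q_1\mid\vv_1)=\E Q_1$ and $\E(R_1\mid\vv_1)=\E R_1$. Applying Lemma~\ref{lem:iso} to $\B_1$, conditionally on $\vv_1$, we obtain the key bounds
\begin{equation}\label{key}
Q_1-\E Q_1=\OO(n^{-1/2}),\qquad R_1=\OO(n^{-1}).
\end{equation}
Lemma~\ref{lem:lin} also gives $\|\N_1\G_1\Th_1\vv_1\|=\OO(n^{-1/2})$. So \eqref{b3} and \eqref{b4} show that
\begin{equation}\label{GN}
\tr\G\N=\OO(1),\qquad \tr\G_1\N_1=\tr\G\N+\OO(n^{-1/2}).
\end{equation}

Next we identify $\E Q_1$. Let $\hat m=1/(1-z-\E Q_1)$. Since $\Im z\cdot\Im Q_1\ge0$, we have $|\hat m|\le|\Im z|^{-1}$. The identity
\[
\beta_1=\hat m+\hat m^2(Q_1-\E Q_1)+\hat m^2\beta_1(Q_1-\E Q_1)^2
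\]
gives $p^{-1}\E\tr\G=\E\beta_1=\hat m+\OO(n^{-1})$. By \eqref{b1}, \eqref{EQ} and \eqref{GN}, it follows that $\E Q_1=\frac23c(1+y\hat m)+\OO(n^{-1})$. In other words,
\[
\frac1{\hat m}-\frac1m=q-\E Q_1=-\frac23cy(\hat m-m)+\OO(n^{-1}).
\]
Multiplication by $m$ gives $(\hat m-m)(\frac23cym-1/\hat m)=\OO(n^{-1})$. The imaginary part of the second factor is $\frac23c\Im h+\Im z+\Im\E Q_1$, whose modulus is at least $|\Im z|$. Therefore $\hat m=m+\OO(n^{-1})$, and so $\E Q_1=q+\OO(n^{-1})$ and $\E M_n=\OO(1)$.

Put $\zeta=Q_1-q$, which is now known to be $\OO(n^{-1/2})$. Iterating $\beta_1=m+m\beta_1\zeta$, and then using \eqref{b1} with $1+q'=m'/m^2$, we get
\begin{align}
\beta_1&=m+m^2\zeta+m^3\zeta^2+\OO(n^{-3/2}),\label{beta}\\
\tr\G-\tr\G_1&=m'/m+(m\zeta)'+\OO(n^{-1}).\label{incr}
\end{align}
In particular $\tr\G-(\tr\G_k+m'/m)=\OO(n^{-1/2})$ for each $k$. Lemma~\ref{lem:burk} now gives $M_n=\OO(1)$.

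Finally, substitute $\tr\G_1=pm+M_n-m'/m+\OO(n^{-1/2})$ and \eqref{GN} into \eqref{ER} and \eqref{EQ}. Using $(n+1)/(n-1)=1+2/n+O(n^{-2})$ and $1+ym'/m=h'/m$, we find
\begin{align}
p\,\E_1R_1&=\tfrac29c^2m+\OO(n^{-1}),\label{ER2}\\
p\,\E_1\zeta&=\tfrac23c\big\{yM_n-\tr\G\N+2ch+cm-h'/m\big\}+\OO(n^{-1/2})=\OO(1).\label{EQ2}
\end{align}

\subsubsection{Step 2: The conditional covariance}

We show that
\begin{equation}\label{V}
p\,\E_1\big[\zeta(z_1)\zeta(z_2)\big]=V(z_1,z_2)+\OO(n^{-1/2}),\qquad
V(z_1,z_2):=\frac89c^2\Big\{\frac{y_1h_1-y_2h_2}{z_1-z_2}-ch_1h_2\Big\}.
\end{equation}
On the diagonal $V$ is defined by continuity, and $V=\OO(1)$.

Write $\s=\s_1$, $\w=(\I-\PP)\vv_1$ and $\A=n^{-1}\TT\B_1\TT^\T$, so that $\|\A\|\le\|\B_1\|$. Since $\|\Th_1\w\|^2=\sum_kN_{k1}^2=\OO(n^{-1})$, \eqref{key} gives
\begin{equation}\label{spear}
Q_1=\s^\T\A\s+2R_1-\w^\T\B_1\w=\s^\T\A\s+\OO(n^{-1}).
\end{equation}
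By \eqref{dec}, $\G_1\Th_1\PP\Th_1^\T=\I+y\G_1+\Z$, where $\Z=\G_1\{(\frac13-b)\I-\N_1\}$ satisfies $\|\Z\|_F=\OO(1)$. Also $\tr(\I+y\G_1)=ph+\OO(1)$, and the resolvent identity gives
\[
\{\I+y_1\G_1(z_1)\}\{\I+y_2\G_1(z_2)\}=\frac{y_1\{\I+y_1\G_1(z_1)\}-y_2\{\I+y_2\G_1(z_2)\}}{z_1-z_2}.
\]
Cyclicity of the trace and the Cauchy--Schwarz inequality now yield
\begin{equation}\label{trA}
\tr\A=ph+\OO(n^{1/2}),\qquad
\tr\A(z_1)\A(z_2)=p\,\frac{y_1h_1-y_2h_2}{z_1-z_2}+\OO(n^{1/2}).
\end{equation}
Relabelling the observations permutes the diagonal entries of $\A$, so they all have the same mean. By Lemma~\ref{lem:iso} and \eqref{trA},
\begin{equation}\label{Aii}
A_{ii}=ch+\OO(n^{-1/2}).
\end{equation}

Let $\A^\circ$ be $\A$ with its diagonal set to zero, so that
\[
\s^\T\A\s=\s^\T\A^\circ\s+ach+\sum_i(A_{ii}-ch)s_i^2 .
\]
By Lemma~\ref{lem:perm} and \eqref{Aii}, the last sum has $\E_1$-variance $\OO(n^{-2})$, and $\E_1\s^\T\A^\circ\s=\OO(n^{-1})$. Also $\E_1\zeta=\OO(n^{-1})$ by \eqref{EQ2}. Subtracting conditional means in \eqref{spear} therefore gives
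\[
\E_1|\zeta-\s^\T\A^\circ\s|^2=\OO(n^{-2}).
\]
Since $\zeta=\OO(n^{-1/2})$, the Cauchy--Schwarz inequality and Lemma~\ref{lem:perm} give
\[
\E_1\big[\zeta(z_1)\zeta(z_2)\big]
=\frac{2a^2}{n^2}\Big\{\tr\A(z_1)\A(z_2)-\sum_iA_{ii}(z_1)A_{ii}(z_2)\Big\}+\OO(n^{-3/2}).
\]
Now \eqref{V} follows from \eqref{trA}, \eqref{Aii} and $a=\frac23+O(n^{-1})$.

\subsubsection{Step 3: The equation for the characteristic function}

Write $\langle Y\rangle=\E[e^{itX}Y]$. By \eqref{incr}, the real random variable
\[
\delta:=\int\omega\,\big(\tr\G-\tr\G_1-m'/m\big)\,d^2z=\int\omega\,(m\zeta)'\,d^2z+\OO(n^{-1})
\]
is $\OO(n^{-1/2})$. The variable $e_1=e^{it(X-\delta)}$ does not involve $\vv_1$, and
\begin{equation}\label{e1}
e^{itX}=e_1(1+it\delta)+\OO(n^{-1})=e_1+\OO(n^{-1/2}).
\end{equation}
To evaluate $\langle Y\rangle$, we replace $e^{itX}$ by \eqref{e1}, apply $\E_1$, and change $e_1$ back to $e^{itX}$. With \eqref{key}, \eqref{ER2}, \eqref{EQ2} and \eqref{V}, this gives
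\begin{align*}
p\langle R_1\rangle&=\tfrac29c^2m\,\varphi_n+\OO(n^{-1/2}),\\
p\langle\zeta^2\rangle&=V(z,z)\,\varphi_n+\OO(n^{-1/2}),\\
p\langle\zeta\rangle&=\langle p\,\E_1\zeta\rangle+it\,\varphi_n\int\omega(z_2)\,\partial_{z_2}\{m_2V(z,z_2)\}\,d^2z_2+\OO(n^{-1/2}).
\end{align*}
The first two lines use only the second form in \eqref{e1}. In the third, the integral comes from $p\,\E_1[\delta\zeta]$ and the $z_2$-derivative of \eqref{V}.

The variable $X$ is a symmetric function of $\vv_1,\dots,\vv_p$. Hence \eqref{b3} and \eqref{beta} give
\begin{align*}
\langle\tr\G\N\rangle&=-p\langle\beta_1R_1\rangle=-\tfrac29c^2m^2\varphi_n+\OO(n^{-1/2}),\\
\langle M_n\rangle&=p\langle\beta_1-m\rangle=m^2p\langle\zeta\rangle+m^3p\langle\zeta^2\rangle+\OO(n^{-1/2}).
\end{align*}
Insert \eqref{EQ2} and move the term containing $\langle M_n\rangle$ to the left:
\begin{align*}
\Big(1-\frac23cym^2\Big)\langle M_n\rangle
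&=\Big\{\frac23cm^2\Big(2ch+cm+\frac29c^2m^2-\frac{h'}m\Big)+m^3V(z,z)\\
&\qquad+it\,m^2\int\omega(z_2)\,\partial_{z_2}\{m_2V(z,z_2)\}\,d^2z_2\Big\}\varphi_n+\OO(n^{-1/2}).
\end{align*}
By \eqref{mpd}, the reciprocal of $1-\frac23cym^2$ is $h'/(mh)=\OO(1)$. Multiplying by it and using \eqref{id1} and \eqref{id2}, we obtain \eqref{stein}. \qed

\section{Auxiliary lemmas}\label{sec:lemmas}

The first lemma is the square function inequality of \citet{Bu73}, combined with Minkowski's inequality.

\begin{lemma}\label{lem:burk}
For $r\ge2$ and complex martingale differences $d_j$, we have $\|\sum_jd_j\|_r^2\le C_r\sum_j\|d_j\|_r^2$. Consequently, if $Y$ and $Y_1,\dots,Y_p$ are functions of $\vv_1,\dots,\vv_p$ and $Y_k$ does not involve $\vv_k$, then
\[
\|Y-\E Y\|_r^2\le4C_r\sum_k\|Y-Y_k\|_r^2 .
\]
\end{lemma}

The second assertion holds because the $k$th difference of the martingale $\E(Y\mid\vv_1,\dots,\vv_k)$ is unchanged when $Y$ is replaced by $Y-Y_k$.

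\begin{lemma}\label{lem:lin}
For $r\ge2$ and deterministic $\uu\in\mathbb{C}^M$,
\[
\|\uu^\T\vv_k\|_r\le C_r\big(n^{-1/2}\|\PP\uu\|+n^{-1}\|\uu\|\big).
\]
For a deterministic matrix $\C$ with $M$ columns, the $L^r$ norm of $\|\C\vv_k\|$ is at most $C_rn^{-1/2}\|\C\|_F$.
\end{lemma}

\begin{proof}
By \eqref{hoef},
\[
\sqrt M\,\uu^\T\vv_k=\sum_i(\TT\uu)_ix_{ki}+\sum_j\sum_{i<j}u_{(ij)}\bar v_{k,(ij)} .
\]
By Lemma~\ref{lem:burk}, the first sum has $L^r$ norm at most $C_r\|\TT\uu\|=C_r\sqrt n\|\PP\uu\|$. In the double sum, the inner sums are martingale differences in $j$. Given $x_{kj}$, the terms of the $j$th inner sum are independent and centered. Two applications of Lemma~\ref{lem:burk} bound the double sum in $L^r$ by $C_r\|\uu\|$. For the last claim, apply the first to each row of $\C$ and use the triangle inequality in $L^{r/2}$.
\end{proof}

\begin{lemma}\label{lem:iso}
Let $\uu,\w$ be deterministic vectors of norm at most $1$. Then $\uu^\T(\B-\E\B)\w=\OO(n^{-1/2})$. If $\PP\w=0$, the bound improves to $\OO(n^{-1})$. The same holds with $\B_1$ in place of $\B$.
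\end{lemma}

\begin{proof}
By \eqref{b2},
\[
\uu^\T(\B-\B_k)\w=\beta_k\cdot\vv_k^\T(\I-\B_k)\uu\cdot\vv_k^\T(\I-\B_k)\w .
\]
Since $\vv_k$ is independent of $\B_k$, Lemma~\ref{lem:lin} shows that each of the last two factors is $\OO(n^{-1/2})$. If $\PP\w=0$, the same lemma shows that every coordinate of $\Th_k\w$ is $\OO(n^{-1})$. Hence
\[
\|\PP(\I-\B_k)\w\|=\|\PP\B_k\w\|\le\|\G_k\Th_k\|\,\|\Th_k\w\|=\OO(n^{-1/2}),
\]
and the last factor is then $\OO(n^{-1})$. The product is thus $\OO(n^{-1})$ in general, and $\OO(n^{-3/2})$ if $\PP\w=0$. Lemma~\ref{lem:burk} gives the result. For $\B_1$, run the same argument with $p-1$ vectors.
\end{proof}

The next lemma contains the only fourth moment computation. A formula for matrices with arbitrary diagonal is given by \citet{CW24}.

\begin{lemma}\label{lem:perm}
Let $\s=\s_1$. For deterministic $d_i\in\mathbb{C}$, we have $\var(\sum_id_is_i^2)\le Cn^{-2}\sum_i|d_i|^2$. For deterministic complex symmetric $n\times n$ matrices $\A,\C$ with zero diagonal,
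\[
\E\,\s^\T\A\s=O(n^{-1}\|\A\|),\qquad
\E\big[\s^\T\A\s\;\s^\T\C\s\big]=\frac{2a^2}{n^2}\tr\A\C+O(n^{-2}\|\A\|\|\C\|).
\]
\end{lemma}

\begin{proof}
We use exchangeability and \eqref{sk}. Since $\sum_is_i^2$ is constant, $\cov(s_1^2,s_2^2)=-\var(s_1^2)/(n-1)$, and $\var(s_1^2)\le4n^{-2}$. This gives the first claim, and also $\E s_1^2s_2^2=a^2n^{-2}+O(n^{-3})$. Multiplying $\sum_is_i=0$ by $s_1$, $s_1^2s_2$ and $s_1s_2s_3$ in turn gives
\[
\E s_1s_2=O(n^{-2}),\qquad \E s_1^2s_2s_3=O(n^{-3}),\qquad \E s_1s_2s_3s_4=O(n^{-4}).
\]
The second claim follows from $\E\,\s^\T\A\s=(\one^\T\A\one)\E s_1s_2$. For the third, sort the terms by the number of distinct indices:
\[
\E\big[\s^\T\A\s\;\s^\T\C\s\big]=2S_2\,\E s_1^2s_2^2+4S_3\,\E s_1^2s_2s_3+S_4\,\E s_1s_2s_3s_4 ,
\]
where $S_2=\tr\A\C$, $S_3=\one^\T\A\C\one-S_2$ and $S_4=(\one^\T\A\one)(\one^\T\C\one)-4S_3-2S_2$. Here $S_2$ and $S_3$ are $O(n\|\A\|\|\C\|)$, and $S_4=O(n^2\|\A\|\|\C\|)$.
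\end{proof}

The last lemma is pure algebra. It matches the coefficients found in Step 3 with those of the theorem.

\begin{lemma}\label{lem:alg}
With $V$ as in \eqref{V},
\begin{align}
\mu(z)&=\frac{h'}h\Big\{\frac23c^2m\Big(2h+m+\frac29cm^2\Big)-\frac23ch'+m^2V(z,z)\Big\},\label{id1}\\
\sigma(z_1,z_2)&=\frac{h_1'}{h_1}\,\partial_{z_2}\{m_1m_2V(z_1,z_2)\},\label{id2}\\
\sigma(z_1,z_2)&=\frac{2m_1'm_2'}{(m_1-m_2)^2}-\frac2{(z_1-z_2)^2}-\frac{8c\,m_1'm_2'}{9D_1^2D_2^2}\qquad(z_1\ne z_2).\label{id3}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{mp}, $y_1h_1-y_2h_2=\frac23(h_1-h_2)(1+c-ch_1-ch_2)$. Put $u=ch_1h_2$. Dividing by \eqref{zdiff} and using $m(1-ch)=\frac32h$, we get
\[
V=\frac89c^2\,\frac{h_1h_2(1-ch_1)(1-ch_2)}{1-u},\qquad
m_1m_2V=\frac{2u^2}{1-u}=2\Big(\frac1{1-u}-1-u\Big).
\]
Differentiation in $z_2$ gives \eqref{id2}.

By \eqref{mpd}, $\frac23ch'=ch^2/(1-ch^2)$. The expression in braces in \eqref{id1} therefore equals
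\[
\frac{ch^2}{1-ch^2}+\frac23c^2m\Big(2h+m+\frac29cm^2\Big)-2ch^2 .
\]
Substitute $h=2m/(3D)$ and $1-ch^2=\Delta/(9D^2)$, and multiply by $h'/h=9mD/\Delta$. The three terms become the three terms of \eqref{mu}, because $4+3D+\frac23cmD=D^2+6+\frac43cm$.

Finally, \eqref{mp} and \eqref{zdiff} give $(m_1-m_2)/(z_1-z_2)=m_1m_2/(1-u)$. Applying $\partial_{z_1}\partial_{z_2}\log$ to both sides yields
\[
\frac{m_1'm_2'}{(m_1-m_2)^2}-\frac1{(z_1-z_2)^2}=\frac{c\,h_1'h_2'}{(1-u)^2}.
\]
Since $h'=2m'/(3D^2)$, this proves \eqref{id3}.
\end{proof}

\end{document}
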